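\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=cyan}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}

\def\1{\mathbf{1}}
\def\m{\mathbf{m}}
\def\oG{\overline{G}}
\newcommand{\headings}[1]{\vskip .3cm \noindent \textbf{#1} \hskip .4cm }

\begin{document}
\title{The Speed of Learning a Markov Chain by Guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
\footnotesize{A decision maker guesses the state of a stationary Markov chain with $k$ states at every stage, hears only whether she was right, and at stage $n$ takes an action whose payoff depends on the state. Shaiderman and Solan proved that her value is within $(1-1/k)^{n-1}$ of its limit, and asked whether this bound is sharp. We answer their question. For large $k$ the bound is attained, up to a factor tending to one, at all horizons $n=o(k^2/\log k)$, by a chain that mixes in $O(\log k)$ stages. As an exponential rate it is sharp for no $k$: the worst-case rate is $1-1/k-\Theta(1/k^2)$.}
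\vskip .3cm

\noindent{\footnotesize \textbf{Keywords:} Value of information, Markov chains, Search, Partial observation, Rate of convergence.}
\vskip .3cm

\noindent{\footnotesize \textbf{JEL Codes:} C44, C61, D81, D83.}
\end{abstract}

\newpage
\setcounter{page}{1}

\section{Introduction}

Many decisions are prepared by a period of monitoring, during which the object of interest keeps changing. When the monitoring device can test only one possibility at a time, the decision maker must choose both what to test and how early to begin. This paper determines how long the monitoring period has to be, in the worst case, before lengthening it stops paying.

\textit{Model.} We study the model of Shaiderman and Solan \cite{SS}. A stationary Markov chain moves on $k$ states. At every stage the decision maker names a state, and is told whether the chain is there (a \emph{hit}) or not (a \emph{miss}). Her choice at stage $n$ is payoff relevant, and yields a utility in $[0,1]$ that depends on the state at that stage. Her optimal expected utility is non-decreasing in $n$, and its distance from the limit is called the \emph{gap}. It is shown in \cite{SS} that the gap never exceeds $(1-1/k)^{n-1}$. The sharpness of this bound is posed there as an open problem.

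\textit{Economic Applicability.} The gap is the loss from opening a surveillance or screening campaign $n-1$ periods before the decision, and not in the distant past. A bound that depends only on $k$ tells a planner how much lead time is safe whatever the dynamics turn out to be. Its sharpness tells her whether this lead time is really needed.

\textit{Main Results.} Theorem \ref{Thm Upper} improves the rate for all chains at once: the gap is at most $Ck^2(1-1/k-c/k^2)^n$, where $C,c>0$ are absolute constants. Theorem \ref{Thm Lower} shows that the correction has the right order, by means of a chain whose gap decays no faster than at the rate $1-1/k-1/(2k^2)-O(k^{-3})$.

Theorem \ref{Thm Bruijn} deals with shorter horizons. It exhibits a chain whose gap is a $1-o(1)$ fraction of $(1-1/k)^{n-1}$ whenever $n=o(k^2/\log k)$. This chain forgets its initial state in $O(\log k)$ stages, so fast mixing is no protection against slow learning. Up to logarithmic factors, then, the bound of \cite{SS} is sharp exactly for horizons below $k^2$.

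\textit{Key Heuristics behind Theorem \ref{Thm Upper}.} A uniformly random guess reveals the state with probability $1/k$, and this accounts for the rate $1-1/k$. Either some plan of guesses hits noticeably more often, or no plan does. In the second case we show that the chain must look like an i.i.d.\ sequence on most of its states, and must leave the other states quickly. In such a chain, knowing the state is an advantage that cannot be preserved, so the gap shrinks faster for a different reason.

\textit{Key Heuristics behind Theorems \ref{Thm Lower} and \ref{Thm Bruijn}.} In both examples a decision maker who has scored one hit can use her later guesses to stay informed forever. One who has never scored a hit remains ignorant, and cannot do much better than to guess blindly.

\textit{Organization of the paper.} Section \ref{Sec Model} describes the model and Section \ref{Sec Results} states the results. Section \ref{Sec Heuristics} explains the ideas informally. Section \ref{Sec Framework} develops a recursion for the decision maker's regret. The proofs occupy Sections \ref{Sec Proof Upper}, \ref{Sec Proof Lower} and \ref{Sec Proof Bruijn}.

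\subsection{Related literature}

The model and the question are due to Shaiderman and Solan \cite{SS}. Besides the bound $(1-1/k)^{n-1}$, they prove that the value at an invariant prior is non-decreasing in the horizon, and that the stationary average of the values at the rows of the transition matrix is non-increasing. They also give a four-state chain whose gap is positive at every horizon. We know of no earlier improvement of their rate, and of no earlier lower bound that approaches it. The facts that we need from \cite{SS} are derived again in Section \ref{Sec Framework}.

Two devices that we use come from the work of Lehrer and Shaiderman \cite{LS} on Markovian persuasion. The first is to treat a signal that discloses the state with a fixed probability as a restart of the problem. The second is to take the stationary average of the values at the rows of the transition matrix as a benchmark.

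Search for a moving target in which a detection does not end the problem goes back to Tierney and Kadane \cite{TK}, who look for optimal plans in a given problem. Representing a finite-horizon value by finitely many vectors is standard since Smallwood and Sondik \cite{SmS}. The regeneration in Section \ref{Sec Proof Upper} is the splitting of Athreya and Ney \cite{AN} and Nummelin \cite{Num}. Lemma \ref{Lem Regen} adds up escape estimates over sets of doubling size, in the spirit of Lov\'asz and Kannan \cite{LK}. The chain in Theorem \ref{Thm Bruijn} is the random walk on the generalized de Bruijn digraph \cite{dB,II}, and its analysis resembles the counting of words that avoid a pattern in Guibas and Odlyzko \cite{GO}.

\subsection{Notations}

Measures on a finite set $K$ are row vectors and functions on $K$ are column vectors. Inequalities between vectors or matrices are entrywise. For $B\subseteq K$, $\1_B$ is the indicator of $B$, and we put $\1=\1_K$ and $\1_j=\1_{\{j\}}$. For $g\in K$, $D_g$ is the identity matrix with its $g$th diagonal entry replaced by $0$. If $\pi$ is a measure and $\varphi$ a function, $\pi\circ\varphi$ is the measure $h\mapsto\pi(h)\varphi(h)$. Constants implied by $O(\cdot)$ and $\Theta(\cdot)$ are absolute.

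\section{The model}\label{Sec Model}

A \emph{$k$-state problem}, $k\geq2$, consists of the following data.
\begin{itemize}
\item The set of states $K=\{1,\dots,k\}$.
\item A stochastic matrix $M$ on $K$, with rows $\m_1,\dots,\m_k$.
\item An invariant distribution $\pi$ of $M$. We assume neither irreducibility nor aperiodicity.
\item A utility $u:K\times K\to[0,1]$.
\end{itemize}
Let $(X_t)_{t\geq1}$ be a Markov chain with transition matrix $M$. At each stage $t$ the decision maker chooses $g_t\in K$, on the basis of what she has heard so far, and then hears whether $X_t=g_t$. In the problem with horizon $n$ her payoff is $u(X_n,g_n)$. Thus $g_n$ rests on $n-1$ answers.

\subsection{The decision maker's optimization problem}

Let $v_n(q)$ be the largest expected payoff with horizon $n$ when $X_1$ has law $q$. The maximum is attained by a pure policy. We extend $v_n$ to all non-negative measures by positive homogeneity. Conditioning on the first answer gives $v_1(q)=\max_g\sum_iq(i)u(i,g)$ and
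\begin{equation}\label{Eq DP}
v_{n+1}(q)=\max_{g\in K}\big\{q(g)\,v_n(\m_g)+v_n(qD_gM)\big\}.
\end{equation}

\subsection{The gap}

By Theorem 1 of \cite{SS}, the sequence $v_n(\pi)$ is non-decreasing, and its limit $v_\infty$ satisfies
\begin{equation}\label{Eq SS}
G_n:=v_\infty-v_n(\pi)\leq\Big(1-\frac1k\Big)^{n-1},\qquad\forall n\geq1.
\end{equation}

\begin{defn}
The \emph{worst-case gap} $\oG_k(n)$ is the supremum of $G_n$ over all $k$-state problems. The \emph{worst-case rate} is $\rho_k=\limsup_{n\to\infty}\oG_k(n)^{1/n}$.
\end{defn}

The sharpness of \eqref{Eq SS} can be understood in two ways. One may ask whether $\rho_k=1-1/k$, or whether $\oG_k(n)$ is close to $(1-1/k)^{n-1}$ at a given horizon. We address both.

\section{The main results}\label{Sec Results}

\subsection{The worst-case rate}

Our first result holds for every chain and every utility.

\begin{theorem}\label{Thm Upper}
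There are absolute constants $C,c>0$ such that
\[
\oG_k(n)\leq Ck^2\Big(1-\frac1k-\frac{c}{k^2}\Big)^{n},\qquad\forall k\geq2,\ \forall n\geq1.
\]
\end{theorem}

The next result shows that $1/k^2$ cannot be replaced by a term of larger order.

\begin{theorem}\label{Thm Lower}
There is an absolute constant $C$ with the following property. For every sufficiently large $k$ there are a number $b_k>0$ and a $k$-state problem, with $M$ irreducible and aperiodic and with $u$ taking values in $\{0,1\}$, such that
\[
G_n\geq b_k\Big(1-\frac1k-\frac1{2k^2}-\frac{C}{k^3}\Big)^n,\qquad\forall n\geq1.
\]
\end{theorem}

\begin{corollary}\label{Cor Rate}
For every $k\geq2$ we have $\rho_k<1-1/k$. As $k\to\infty$,
\[
\rho_k=1-\frac1k-\Theta\Big(\frac1{k^2}\Big).
\]
\end{corollary}

Theorem \ref{Thm Lower} uses a single problem for all horizons. Hence the corollary is unchanged if one first computes the rate of each problem and then takes the supremum.

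\subsection{Sharpness at moderate horizons}

The constant $b_k$ may be small, so Theorem \ref{Thm Lower} says little about a fixed horizon. This is remedied by a second example.

\begin{theorem}\label{Thm Bruijn}
Let $k$ be sufficiently large and let $d=\lceil2\log_2k\rceil$. There is a $k$-state problem, with $\pi$ uniform and every entry of $M^d$ within $k^{-2}$ of $1/k$, such that
\[
G_n\geq\Big(1-\frac4k\Big)\Big(1-\frac1k-\frac{4d}{k^2}\Big)^{n-1},\qquad\forall n\geq1.
\]
\end{theorem}

Dividing the bounds of Theorems \ref{Thm Upper} and \ref{Thm Bruijn} by $(1-1/k)^{n-1}$, and recalling \eqref{Eq SS}, we locate the horizon at which \eqref{Eq SS} ceases to be sharp.

\begin{corollary}\label{Cor Horizon}
Let $k\to\infty$ and let $n=n(k)$. Then
\[
\frac{\oG_k(n)}{(1-1/k)^{n-1}}\longrightarrow
\begin{cases}
1&\text{if } n\log k/k^2\to0,\\
0&\text{if } n/(k^2\log k)\to\infty.
\end{cases}
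\]
\end{corollary}

We do not determine the coefficient of $1/k^2$ in Corollary \ref{Cor Rate}. Our bounds place it between $c$ and $1/2+o(1)$, and we expect the upper end to be the truth. Nor do we describe the ratio in Corollary \ref{Cor Horizon} between the two ranges.

\section{The heuristics behind the main results}\label{Sec Heuristics}

This section is informal, and the proofs do not rely on it.

\subsection{The heuristics behind the proof of Theorem \ref{Thm Upper}}

\headings{An informed benchmark.}
Compare the decision maker with a colleague who is told the state one stage before the problem begins. His advantage $a_n$ bounds the gap. It shrinks for two reasons: she may score a hit, and he may lose track of the chain. The first effect alone multiplies $a_n$ by at most $1-1/k$ per stage.

\headings{Chains that evade every plan.}
Suppose that no plan of at most $k$ guesses beats blind guessing by more than a small multiple of $1/k^2$ per stage. Then all states carry nearly the same weight. Moreover, a miss at one state cannot rule out a typical state at the next stage, for otherwise two guesses would be better than two blind ones. Hence most transition probabilities are at least of order $1/k$, and the chain has a large core in which it regenerates.

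\headings{No shelters.}
The states outside the core might still trap the chain. Suppose that a set of $b$ states retains it for about $k/b$ stages. The decision maker can then guess once inside the set and afterwards search only outside it. This beats blind guessing by order $1/k^2$ per stage. So no such set exists at any scale $b$, and the chain regenerates within a small fraction of $k$ stages.

\headings{Imitation.}
When regeneration is this quick, the decision maker can copy the guesses of her informed colleague and do almost as well as he does. His advantage can therefore be large only if he is losing track himself. The second effect then supplies the missing $c/k^2$.

\subsection{The heuristics behind the proofs of Theorems \ref{Thm Lower} and \ref{Thm Bruijn}}

\headings{Two classes.}
Divide the states into two classes, let the chain move almost independently within its class, and reward the decision maker for naming the class. Each guess in a class of size $h$ multiplies the undetected mass there by about $1-1/h\approx e^{-1/(h-1/2)}$. If she must search both classes, the time constants add up to $k-1$, which is the rate in Theorem \ref{Thm Lower}.

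\headings{A leak that can be watched.}
If the classes were closed, she could search one of them and infer the other by elimination. We prevent this by a rare leak between the classes. The leak passes through a single exit in each class, so that an informed decision maker can watch it. The exit is made slightly less likely than the other states, so that it gives nothing to an uninformed one.

\headings{Two successors.}
In Theorem \ref{Thm Bruijn} every state has two successors, so one hit is enough to follow the chain forever. Yet the effect of a miss is washed out after $O(\log k)$ stages. Before the first hit, every guess thus succeeds with probability at most $1/k+O(\log k/k^2)$.

\section{A general regret framework}\label{Sec Framework}

Fix a $k$-state problem. Let $R$ be a stochastic matrix with $\pi(h)R(h,j)=\pi(j)M(j,h)$ for all $h,j$. This is the time reversal of $M$, with the rows at which $\pi(h)=0$ chosen arbitrarily. For every function $\varphi\geq0$,
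\begin{equation}\label{Eq Reversal}
(\pi\circ\varphi)M=\pi\circ(R\varphi),\qquad\text{and in particular}\qquad\pi(j)\m_j=\pi\circ(R\1_j).
\end{equation}

\subsection{The regret and its recursion}

For $\varphi\geq0$ define
\[
r_n(\varphi)=\sum_j\pi(j)\varphi(j)v_n(\m_j)-v_n(\pi\circ R\varphi),\qquad s_n(\varphi)=\min_{g\in K}r_n(D_g\varphi).
\]
In words, $r_n(\varphi)$ is the loss from not being told the state that precedes an $n$-stage problem, when that state has measure $\pi\circ\varphi$. Let $\mu_n$ be the row vector with entries $\mu_n(j)=s_n(R\1_j)$, and put
\[
\Phi_n=\sum_j\pi(j)v_n(\m_j),\qquad a_n=r_n(\1)=\Phi_n-v_n(\pi),\qquad\ell_n=\mu_n\1.
\]
Finally, define finite sets of row vectors as follows. The set $Y_1$ contains, for each $g\in K$, the vector with entries $\pi(j)\big(v_1(\m_j)-\sum_iM(j,i)u(i,g)\big)$, and
\begin{equation}\label{Eq Y}
Y_{n+1}=\{yD_gR-\mu_n\,:\,y\in Y_n,\ g\in K\}.
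\end{equation}

\begin{lemma}\label{Lem Recursion}
For every $n\geq1$ the following hold.
\begin{itemize}
\item[\emph{(a)}] All vectors in $Y_n$ are non-negative, and $r_n(\varphi)=\min_{y\in Y_n}y\varphi$. In particular, $r_n$ and $s_n$ are non-negative, monotone and positively homogeneous, and $\mu_n\geq0$.
\item[\emph{(b)}] $a_{n+1}+\ell_n=s_n(\1)\leq(1-1/k)\,a_n$.
\item[\emph{(c)}] $0\leq G_n\leq a_n$. Moreover, $y\1\leq1$ for all $y\in Y_1$, so that $a_1\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{Eq DP} and \eqref{Eq Reversal},
\begin{equation}\label{Eq vs}
v_{n+1}(\pi\circ\varphi)=\sum_h\pi(h)\varphi(h)v_n(\m_h)-s_n(\varphi).
\end{equation}
Taking $\varphi=R\1_j$ gives
\begin{equation}\label{Eq rows}
\pi(j)v_{n+1}(\m_j)=\sum_h\pi(h)R(h,j)v_n(\m_h)-\mu_n(j).
\end{equation}
Multiply \eqref{Eq rows} by $\varphi(j)$, sum over $j$, and subtract \eqref{Eq vs} evaluated at $R\varphi$. The result is
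\begin{equation}\label{Eq r}
r_{n+1}(\varphi)=s_n(R\varphi)-\mu_n\varphi.
\end{equation}

Item (a) holds for $n=1$ by the definition of $v_1$. If it holds for $n$, then \eqref{Eq r} gives the formula for $r_{n+1}$. The vectors in $Y_{n+1}$ are non-negative because $yD_gR\1_j\geq s_n(R\1_j)=\mu_n(j)$.

The equality in (b) is \eqref{Eq r} at $\varphi=\1$. For the inequality, take $y\in Y_n$ with $y\1=a_n$, and let $g$ index its largest entry.

By \eqref{Eq vs} and (b), $v_{n+1}(\pi)=\Phi_n-s_n(\1)\geq v_n(\pi)$. Summing \eqref{Eq rows} over $j$ gives $\Phi_{n+1}=\Phi_n-\ell_n\leq\Phi_n$. As $v_m(\pi)\leq\Phi_m$ for all $m$, we get $v_n(\pi)\leq v_\infty\leq\Phi_n$, which is the first part of (c). The second part holds because $u$ takes values in $[0,1]$.
\end{proof}

\subsection{The regret as a survival probability}

Let $(Z_s)_{s\geq0}$ be a Markov chain with transition matrix $R$, and write $P_z$ for its law when $Z_0$ has distribution $z$. Suppose that $a_n>0$. Take $y\in Y_n$ with $y\1=a_n$ and put $z=y/a_n$. Applying \eqref{Eq Y} $l$ times and dropping the subtracted terms, we find that for all $g_0,\dots,g_{l-1}\in K$,
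\begin{equation}\label{Eq Survival}
a_{n+l}\leq yD_{g_0}R\cdots D_{g_{l-1}}R\1=a_n\,P_z\big(Z_s\neq g_s\text{ for }0\leq s<l\big).
\end{equation}

\section{Proof of Theorem \ref{Thm Upper}}\label{Sec Proof Upper}

\subsection{The plan of the proof}

Let $\delta>0$ be a sufficiently small absolute constant, and write
\[
\zeta=\delta^2,\qquad x=\frac1k,\qquad\gamma=\frac{\zeta}{k^2}.
\]
In this section the constants implied by $O(\cdot)$ do not depend on $\delta$.

\begin{defn}
A probability vector $z$ on $K$ is \emph{evasive} if for all $1\leq l\leq k$ and all $g_0,\dots,g_{l-1}\in K$,
\begin{equation}\label{Eq Evasive}
P_z\big(Z_s\neq g_s\text{ for }0\leq s<l\big)\geq(1-x)^l(1-\gamma l).
\end{equation}
\end{defn}

By averaging, \eqref{Eq Evasive} also holds when the $g_s$ are random and independent of the chain. Since $G_n\leq a_n$, Theorem \ref{Thm Upper} follows from the next two propositions.

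\begin{proposition}\label{Prop None}
If there is no evasive vector, then $a_n\leq O(1)(1-x-\gamma/2)^n$ for all $n$.
\end{proposition}

\begin{proposition}\label{Prop Evasive}
There is an absolute constant $c>0$ such that, if there is an evasive vector, then $a_n\leq O(k^2)(1-x-c/k^2)^n$ for all $n$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Prop None}]
By \eqref{Eq Survival} and the inequality $1-\gamma l\leq(1-\gamma)^l$, for every $n$ there is $1\leq l\leq k$ with $a_{n+l}\leq(1-x)^l(1-\gamma)^la_n$. (If $a_n=0$, this follows from Lemma \ref{Lem Recursion}(b).) Start at $1$ and apply this repeatedly, using Lemma \ref{Lem Recursion}(b) for the last incomplete block. We obtain $a_n\leq(1-x)^{n-1}(1-\gamma)^{n-1-k}$. It remains to note that $(1-\gamma)^{-k}\leq2$ and $1/4\leq(1-x)(1-\gamma)\leq1-x-\gamma/2$.
\end{proof}

In the rest of the section $z$ is an evasive vector, and $z_s=zR^s$.

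\subsection{Flatness and the core}

\begin{lemma}\label{Lem Flat}
For all $0\leq s<k$, $h\in K$ and $B\subseteq K$,
\[
z_s(h)\leq x+\gamma(s+1),\qquad z(B)\geq(|B|-\zeta)x,\qquad\sum_{j\in K}R^s(j,h)\leq1+3\zeta.
\]
\end{lemma}

\begin{proof}
Let $g_0,\dots,g_{s-1}$ be independent and uniform, and let $g_s=h$. Then \eqref{Eq Evasive} reads $(1-x)^s(1-z_s(h))\geq(1-x)^{s+1}(1-\gamma(s+1))$, which gives the first inequality. Its case $s=0$ yields $z(B)\geq1-(k-|B|)(x+\gamma)\geq(|B|-\zeta)x$. In particular $z(j)\geq(1-\zeta)x$ for all $j$. Since $z_s(h)\leq(1+\zeta)x$, the sum in the third inequality is at most $(1+\zeta)/(1-\zeta)\leq1+3\zeta$.
\end{proof}

Define
\[
H=\{h:z(h)\geq x-x^2/4\},\qquad J=\{g:z_1(g)\geq x-x^2/4\},
\]
and let $\nu$ be the uniform distribution on $J$. We call $H$ the \emph{core}.

\begin{lemma}\label{Lem Core}
We have $|K\setminus H|\leq4\zeta k$ and $|J|\geq3k/4$. Moreover,
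\begin{equation}\label{Eq Split}
R_0:=R-\tfrac14\1_H\nu\geq0,
\end{equation}
and $s_n(\1_H)\leq4\ell_n$ for every $n$.
\end{lemma}

\begin{proof}
The numbers $x+\gamma-z(h)$ are non-negative and sum to $\zeta/k$, and each $h\notin H$ contributes more than $x^2/4$. So $|K\setminus H|\leq4\zeta k$. The same argument with $x+2\gamma-z_1(g)$ gives $|K\setminus J|\leq8\zeta k\leq k/4$.

Let $h\in H$ and $g\in J$. By \eqref{Eq Evasive} with $g_0=h$ and $g_1=g$,
\[
1-z(h)-z_1(g)+z(h)R(h,g)\geq(1-x)^2-2\gamma.
\]
Hence $z(h)R(h,g)\geq(1/2-2\zeta)x^2$. As $z(h)\leq(1+\zeta)x$, we get $R(h,g)\geq x/3\geq\nu(g)/4$, which is \eqref{Eq Split}.

By \eqref{Eq Split}, $R\1_j\geq\frac14\nu(j)\1_H$. Monotonicity and homogeneity of $s_n$ give $\mu_n(j)\geq\frac14\nu(j)s_n(\1_H)$. Now sum over $j$.
\end{proof}

If $k<1/(8\zeta)$, then $H=K$. Lemmas \ref{Lem Core} and \ref{Lem Recursion}(b) then give
\[
a_{n+1}=s_n(\1)-\ell_n\leq\tfrac34s_n(\1)\leq\tfrac34(1-x)a_n,
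\]
and Proposition \ref{Prop Evasive} holds for any $c\leq1/4$. From now on we assume that
\begin{equation}\label{Eq Large}
k\geq1/(8\zeta).
\end{equation}

\subsection{Small sets are left quickly}

\begin{lemma}\label{Lem Escape}
Let $B\subset B'\subseteq K$ with $|B|=b$, $|B'|=2b$ and $1\leq b\leq4\zeta k$. There is an integer $1\leq s\leq\delta k/b$ such that $\sum_{h\in B}R^s(h,B')\leq b/4$.
\end{lemma}

\begin{proof}
Put $l=\lfloor\delta k/b\rfloor$. Since $\delta k/b\geq1/(4\delta)\geq1$, we have $l\geq1$ and
\begin{equation}\label{Eq l}
\delta k/2\leq bl\leq\delta k.
\end{equation}
Suppose that $\sum_{h\in B}R^s(h,B')>b/4$ for all $1\leq s\leq l$.

Draw $g_0$ uniformly from $B$ and $g_1,\dots,g_l$ uniformly from $K\setminus B'$, all independently. Let $N$ be the number of times $1\leq s\leq l$ with $Z_s\in B'$, and write
\[
\kappa=1-\frac1{k-2b}=(1-x)(1-\Delta),\qquad\text{where}\quad\Delta=\frac{2b}{(k-2b)(k-1)}.
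\]
The probability that all $l+1$ guesses miss is $E_z\big[(1-\1_B(Z_0)/b)\,\kappa^{l-N}\big]$. Apply \eqref{Eq Evasive}, divide by $\kappa^l$, and use $(1-\Delta)^{-l}\geq1+l\Delta$. This gives
\begin{align}
E_z[\kappa^{-N}]-\frac1bE_z[\1_B(Z_0)\kappa^{-N}]&\geq(1-x)(1-\gamma(l+1))(1+l\Delta)\nonumber\\
&\geq1-x+l\Delta-O(\zeta l/k^2),\label{Eq A}
\end{align}
because $l\Delta=O(1)$ and $xl\Delta=O(bl/k^3)=O(\zeta l/k^2)$.

We estimate the two expectations. By convexity, $\kappa^{-N}\leq1+(N/l)(\kappa^{-l}-1)$. Since $l\leq\delta k$, we have $\kappa^{-l}-1=\frac{l}{k-2b}(1+O(l/k))$. By Lemma \ref{Lem Flat}, $E_z[N]/l\leq\frac{2b}{k}(1+O(l/k))$. Therefore, using \eqref{Eq l},
\begin{equation}\label{Eq B}
E_z[\kappa^{-N}]\leq1+l\Delta\,(1+O(l/k))\leq1+l\Delta+O(\delta l/k^2).
\end{equation}
On the other hand, $\kappa^{-N}\geq1+N/k$. Lemma \ref{Lem Flat} and our supposition give
\begin{align}
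\frac1bE_z[\1_B(Z_0)\kappa^{-N}]&\geq\frac{z(B)}b+\frac1{bk}\sum_{s=1}^l\sum_{h\in B}z(h)R^s(h,B')\nonumber\\
&\geq x-\frac{\zeta}{bk}+\frac{(1-\zeta)l}{4k^2}.\label{Eq C}
\end{align}
Substitute \eqref{Eq B} and \eqref{Eq C} in \eqref{Eq A} and multiply by $k^2$. We get
\[
\frac{(1-\zeta)l}{4}\leq\frac{\zeta k}{b}+O(\delta l).
\]
By \eqref{Eq l}, $\zeta k/b\leq2\delta l$. So $(1-\zeta)/4\leq O(\delta)$, which is false for small $\delta$.
\end{proof}

\subsection{Regeneration}

By \eqref{Eq Split}, whenever the chain $Z$ is in the core we may say that it \emph{regenerates} with probability $1/4$, its next state being drawn from $\nu$. Then $R_0^s\1(h)$ is the probability of no regeneration in $s$ steps from $h$. Put
\[
f(s)=\max_hR_0^s\1(h),\qquad L=\lfloor k/10\rfloor.
\]
By \eqref{Eq Large}, $L\geq1$.

\begin{lemma}\label{Lem Regen}
For all $s\geq0$ we have $f(s)\leq16^{-\lfloor s/L\rfloor}$.
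\end{lemma}

\begin{proof}
Let $T=\sum_{i=0}^{k-1}R_0^i\1$. For every $s\geq1$,
\begin{equation}\label{Eq T}
T\leq s\1+R_0^sT\leq s\1+R^sT.
\end{equation}
List the states in non-increasing order of $T$, and denote the corresponding values by $T_1\geq\dots\geq T_k$. For $b=2^j\leq k$ write $S_j=\sum_g(T(g)-T_b)^+$.

Let $b=2^j\leq4\zeta k$ and put $d_j=b(T_b-T_{2b})$. Let $B$ and $B'$ consist of the first $b$ and the first $2b$ states of the list, and take $s$ from Lemma \ref{Lem Escape}. The measure $w=\sum_{h\in B}R^s(h,\cdot)$ has total mass $b$ and satisfies $w(B')\leq b/4$. By Lemma \ref{Lem Flat}, its entries are at most $1+3\zeta$. Also,
\[
T(g)-T_{2b}\leq(T(g)-T_b)^++(T_b-T_{2b})\1_{B'}(g),\qquad\forall g\in K.
\]
Subtract $T_{2b}$ from both sides of \eqref{Eq T} and sum over $B$. This yields
\[
S_j+d_j\leq sb+\sum_gw(g)(T(g)-T_{2b})\leq\delta k+(1+3\zeta)S_j+\frac{d_j}4,
\]
so that $d_j\leq\frac43(\delta k+3\zeta S_j)$. Since $S_0=0$ and $S_{j+1}\leq S_j+2d_j$, induction gives $\delta k+3\zeta S_j\leq\delta k(1+8\zeta)^j$. Consequently,
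\[
T_b-T_{2b}\leq\frac43\,\delta k\Big(\frac{1+8\zeta}2\Big)^j\leq\frac43\,\delta k\Big(\frac23\Big)^j.
\]

Let $b^*$ be the smallest number of the form $2^j$, $j\geq0$, that exceeds $4\zeta k$. Summing the last bound gives $T_1\leq T_{b^*}+4\delta k$. By Lemma \ref{Lem Core}, the first $b^*$ states include some $h\in H$. Row $h$ of $R_0$ sums to $3/4$, so \eqref{Eq T} gives $T_{b^*}\leq T(h)\leq1+\frac34T_1$. Hence $T_1\leq4(4\delta k+1)$.

Finally, $R_0^i\1$ is non-increasing in $i$, so $(L+1)f(L)\leq T_1$. By \eqref{Eq Large}, $f(L)\leq40(4\delta+8\zeta)\leq1/16$. The lemma follows since $f$ is submultiplicative and at most $1$.
\end{proof}

Guessing cannot remove the regenerated mass at a comparable speed. Define
\[
p(s)=\min_{g_0,\dots,g_s\in K}P_\nu\big(Z_i\neq g_i\text{ for }0\leq i\leq s,\text{ and }Z_s\in H\big).
\]

\begin{lemma}\label{Lem Survive}
For all $s\geq0$ we have $p(s)\geq\frac12\,8^{-\lfloor s/L\rfloor}$. Consequently,
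\begin{equation}\label{Eq Ratio}
f(s)\leq\frac{f(s)}{p(s)}\leq4e^{-6s/k}.
\end{equation}
\end{lemma}

\begin{proof}
The entries of $\nu$ are at most $4x/3$. By Lemma \ref{Lem Flat}, those of $\nu R^i$ are at most $2x$ for $i<k$. For $s<L$ a union bound therefore gives
\[
1-p(s)\leq2x(s+1)+2x|K\setminus H|\leq\tfrac15+8\zeta\leq\tfrac12.
\]
For $s\geq L$, require that $Z_{L-1}\in H$ and use \eqref{Eq Split} at the next step. This gives $p(s)\geq\frac14p(L-1)p(s-L)\geq\frac18p(s-L)$, and the first claim follows. With Lemma \ref{Lem Regen} we get $f(s)/p(s)\leq4\cdot2^{-s/L}$. This implies \eqref{Eq Ratio}, because $L\leq k/10$ and $10\log2>6$.
\end{proof}

\subsection{Imitating an informed decision maker}

\begin{lemma}\label{Lem Imitate}
For every $N\geq1$,
\[
a_N\leq O(1)\,e^{-6N/k}+O(k)\sum_{m=1}^Ne^{-6(N-m)/k}\,\ell_m.
\]
\end{lemma}

\begin{proof}
Choose $y_N\in Y_N$ and $g_N\in K$ with $y_ND_{g_N}\1_H=s_N(\1_H)$. By \eqref{Eq Y} there are $y_n\in Y_n$ and $g_n\in K$, for $1\leq n<N$, such that $y_{n+1}=y_nD_{g_n}R-\mu_n$. Put $\eta_n=y_nD_{g_n}\1_H$. Then $\eta_N\leq4\ell_N$ by Lemma \ref{Lem Core}, and
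\begin{equation}\label{Eq Decomp}
y_{n+1}=y_nD_{g_n}R_0+\tfrac14\eta_n\nu-\mu_n.
\end{equation}

We first bound $\eta_n$ for $n<N$. Define $\psi_N=D_{g_N}\1_H$ and $\psi_m=D_{g_m}R\psi_{m+1}$ for $m<N$. These functions take values in $[0,1]$, so
\[
y_{m+1}\psi_{m+1}=y_m\psi_m-\mu_m\psi_{m+1}\geq y_m\psi_m-\ell_m.
\]
By \eqref{Eq Decomp} and the definition of $p$,
\[
y_{n+1}\psi_{n+1}\geq\tfrac14\eta_n\,\nu\psi_{n+1}-\ell_n\geq\tfrac14\eta_n\,p(N-1-n)-\ell_n.
\]
Since $y_N\psi_N=\eta_N$, these inequalities give
\begin{equation}\label{Eq eta}
\tfrac14\eta_n\,p(N-1-n)\leq\eta_N+\sum_{m=n}^{N-1}\ell_m\leq4\sum_{m=n}^N\ell_m.
\end{equation}

Next, \eqref{Eq Decomp} implies that $y_{n+1}\leq y_nR_0+\frac14\eta_n\nu$. Iterating, and using $y_1\1\leq1$,
\[
a_N\leq y_N\1\leq f(N-1)+\sum_{n=1}^{N-1}\tfrac14\eta_n\,f(N-1-n).
\]
By \eqref{Eq Ratio} and \eqref{Eq eta}, the right-hand side is at most
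\[
4e^{-6(N-1)/k}+16\sum_{n=1}^{N-1}e^{-6(N-1-n)/k}\sum_{m=n}^N\ell_m.
\]
Exchange the order of summation and sum the geometric series in $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop Evasive}]
Let $0<c\leq1/4$ be a constant to be fixed below, and put $\theta=c/k^2$ and $\lambda=1-x-\theta$. By \eqref{Eq Large}, $\lambda\geq e^{-2/k}$. Define the finite sums
\[
A_n=\sum_{m=1}^n\lambda^{-m}a_m,\qquad\Lambda_n=\sum_{m=1}^n\lambda^{-m}\ell_m.
\]
Multiply the bound of Lemma \ref{Lem Imitate} by $\lambda^{-N}$ and sum over $N\leq n$. As $\sum_{s\geq0}\lambda^{-s}e^{-6s/k}=O(k)$, there is an absolute constant $C_0$ such that
\[
A_n\leq C_0k^2(1+\Lambda_n).
\]
By Lemma \ref{Lem Recursion}(b), $\ell_m\leq\theta a_m+(\lambda a_m-a_{m+1})$. After multiplication by $\lambda^{-m}$ the terms in parentheses telescope, so $\Lambda_n\leq\theta A_n+a_1\leq\theta A_n+1$. Thus $A_n\leq2C_0k^2+C_0c\,A_n$. Choosing $c\leq1/(2C_0)$, we obtain $\lambda^{-n}a_n\leq A_n\leq4C_0k^2$.
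\end{proof}

This completes the proof of Theorem \ref{Thm Upper}.

\section{Proof of Theorem \ref{Thm Lower}}\label{Sec Proof Lower}

\subsection{The construction}

Partition $K$ into classes $C_1$ and $C_2$, of sizes $k_1=\lfloor k/2\rfloor$ and $k_2=\lceil k/2\rceil$. The class $C_i$ consists of an \emph{exit} $e_i$, a \emph{follow-up} state $e_i'$, and $k_i-2$ \emph{ordinary} states. Put
\[
w_i=\frac1{k_i+2},\qquad p_i=\frac{1-w_i}{k_i-2},\qquad\varepsilon=k^{-3}.
\]
The transitions are as follows.
\begin{itemize}
\item From every state of $C_i\setminus\{e_i\}$, the chain moves to $e_i$ with probability $w_i$, and to each ordinary state of $C_i$ with probability $p_i$.
\item From $e_i$, it moves to $e_i'$ with probability $1-\varepsilon$. Otherwise it moves to a uniformly chosen ordinary state of the other class.
\end{itemize}
The chain is irreducible and aperiodic, so $\pi$ is unique and has full support. Let $u(j,g)=1$ if $j$ and $g$ lie in the same class, and $u(j,g)=0$ otherwise.

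\subsection{One hit is enough}

Call the decision maker \emph{oriented} at stage $t$ if, after that stage's answer, she knows the class of $X_t$ and knows whether $X_t$ is an exit. A hit makes her oriented, and she can remain so. If she knows that $X_t\in C_i\setminus\{e_i\}$, then $X_{t+1}\in C_i$, and she guesses $e_i$. If she knows that $X_t=e_i$, she guesses $e_i'$; a miss then tells her that $X_{t+1}$ is an ordinary state of the other class.

Given $X_{n-1}=j$, an action in the class of $j$ has expected payoff $v_1(\m_j)$, and any other action is worse by at least $1-2\varepsilon$. Guessing uniformly until the first hit, and staying oriented afterwards, shows that $v_\infty\geq\Phi_1$.

Now fix $n\geq2$ and an optimal pure policy for horizon $n$. Let $g_1,\dots,g_n$ be its choices along the history in which every answer is a miss, and put
\[
A_i=P\big(X_t\neq g_t\text{ for all }t\leq n-1,\text{ and }X_{n-1}\in C_i\big).
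\]
The action $g_n$ lies outside one of the two classes. Therefore
\begin{equation}\label{Eq minA}
G_n\geq\Phi_1-v_n(\pi)\geq(1-2\varepsilon)\min\{A_1,A_2\}.
\end{equation}

\subsection{Searching one class}

\begin{lemma}\label{Lem Class}
There are numbers $\tau_i=k_i-\frac12-O(1/k)$ with the following property. Let $s\leq t$ and $j\in C_i\setminus\{e_i\}$, and suppose that $N$ of the guesses $g_{s+1},\dots,g_t$ lie in $C_i$. Given $X_s=j$, the probability that $X_r\in C_i\setminus\{g_r\}$ for all $s<r\leq t$ and that $X_t\neq e_i$ is at least
\[
\tfrac12(1-\varepsilon)^{t-s}e^{-N/\tau_i}.
\]
\end{lemma}

\begin{proof}
Write $h=k_i$, $w=w_i$ and $p=p_i$. Then
\[
w=\frac1h-\frac2{h^2}+O(h^{-3}),\qquad p=\frac1h+\frac1{h^2}+O(h^{-3}).
\]
On $C_i$, the matrix $M$ is at least $1-\varepsilon$ times the matrix of the closed chain obtained by setting $\varepsilon=0$. It thus suffices to treat the closed chain, and to prove the bound without the factor $(1-\varepsilon)^{t-s}$.

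Consider the mass that has avoided all guesses up to stage $r$. Let $E_r$ be its part at the exit and $S_r$ the remainder, and put $\xi_r=E_r/S_r$. Initially $S_s=1$ and $E_s=0$. Just before the guess of stage $r+1$, each ordinary state has mass $pS_r$, the exit has $wS_r$, and the follow-up state has $E_r$. Hence
\[
(1-w-p)S_r\leq S_{r+1}\leq(1-w+\xi_r)S_r,
\]
while $E_{r+1}=0$ if $g_{r+1}=e_i$ and $E_{r+1}=wS_r$ otherwise. It follows that for all $r$,
\[
\xi_r\leq\bar\xi:=\frac{w}{1-w-p}=\frac1h+O(h^{-3}).
\]
It also follows that $\xi_r\geq w/(1-w+\bar\xi)=1/h-O(h^{-2})$ whenever $r>s$ and $g_r\neq e_i$.

A guess outside $C_i$ removes no mass. For a guess $g_{r+1}\in C_i$, the fraction of the total mass $S_r+E_r$ that it removes is at most
\begin{itemize}
\item $w=1/h-2/h^2+O(h^{-3})$, if it is the exit;
\item $\bar\xi=1/h+O(h^{-3})$, if it is the follow-up state;
\item $p/(1+\xi_r)\leq1/h+O(h^{-3})$, if it is ordinary, $r>s$ and $g_r\neq e_i$;
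\item $p=1/h+1/h^2+O(h^{-3})$, if it is ordinary and either $r=s$ or $g_r=e_i$.
\end{itemize}
With at most one exception, every guess of the fourth kind comes immediately after a guess of the first kind, whose saving of $2/h^2$ covers its excess of $1/h^2$. Since $-\log(1-a)=a+a^2/2+O(a^3)$ for small $a$, there is an absolute constant $C_1$ such that
\[
-\log(S_t+E_t)\leq\frac{N}{\tau_i}+\frac1{h^2},\qquad\text{where}\quad\frac1{\tau_i}:=\frac1h+\frac1{2h^2}+\frac{C_1}{h^3}.
\]
Then $\tau_i=h-\frac12-O(1/h)$, and $S_t\geq(S_t+E_t)/(1+\bar\xi)\geq\frac12e^{-N/\tau_i}$.
\end{proof}

\subsection{Both classes keep their mass}

Put $\tau=\tau_1+\tau_2=k-1-O(1/k)$, and let $N_i$ be the number of stages $t\leq n-1$ with $g_t\in C_i$. Since $N_1+N_2\leq n$, some $i$ satisfies $N_i/\tau_i\leq n/\tau$. Say that $i=2$; the other case is identical. Below, $b$ stands for positive numbers that depend only on $k$.

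Start the chain at an ordinary state of $C_2$ other than $g_1$. Lemma \ref{Lem Class} gives
\[
A_2\geq b\,(1-\varepsilon)^ne^{-n/\tau}.
\]
We claim that the same bound holds for $A_1$. If no stage in $\{2,\dots,n-2\}$ has its guess in $C_1$, then $N_1\leq2$, and Lemma \ref{Lem Class} gives $A_1\geq b(1-\varepsilon)^n$. Otherwise, let $t$ be the last such stage, and consider the paths with the following description.
\begin{itemize}
\item They stay in $C_2$ and avoid all guesses through stage $t-1$, at which they are not at $e_2$. By Lemma \ref{Lem Class}, this has probability at least $b(1-\varepsilon)^{t}e^{-n/\tau}$.
\item They visit $e_2$ at stage $t$. This has conditional probability $w_2$, and is a miss because $g_t\in C_1$.
\item At stage $t+1$ they enter an ordinary state of $C_1$ other than $g_{t+1}$. This has conditional probability at least $\varepsilon/2$.
\item They stay in $C_1$ and avoid all guesses through stage $n-1$. At most one of these remaining guesses is in $C_1$, so by Lemma \ref{Lem Class} the conditional probability is at least $b(1-\varepsilon)^{n-t}$.
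\end{itemize}
Multiplying the four bounds proves the claim.

By \eqref{Eq minA}, $G_n\geq b\big((1-\varepsilon)e^{-1/\tau}\big)^n$ for all $n\geq2$. The bound extends to $n=1$ because $G_1\geq G_2$. Finally, $1/\tau=1/k+1/k^2+O(k^{-3})$, so that
\[
(1-\varepsilon)e^{-1/\tau}=1-\frac1k-\frac1{2k^2}+O(k^{-3}).
\]
This proves Theorem \ref{Thm Lower}. \qed

\section{Proof of Theorem \ref{Thm Bruijn}}\label{Sec Proof Bruijn}

Identify $K$ with the residues modulo $k$, and let the chain move from $j$ to $2j$ or $2j+1$, each with probability $1/2$. The integers $0,\dots,2k-1$ cover every residue twice, so the uniform distribution $\pi$ is invariant. In $d$ steps the chain moves from $j$ to the residue of a uniformly chosen integer among $2^d$ consecutive ones. Hence every entry of $M^d$ is within $2^{-d}\leq k^{-2}$ of $1/k$. Let $u(i,g)=1$ if $i\in\{2g,2g+1\}$, and $u(i,g)=0$ otherwise.

A decision maker who knows that $X_t=j$ learns $X_{t+1}$ by guessing $2j$. One who knows $X_{n-1}$ earns $1$ by choosing $g_n=X_{n-1}$. Guessing uniformly until the first hit therefore shows that $v_\infty=1$.

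Fix an optimal pure policy for horizon $n$, and let $g_1,\dots,g_n$ be its choices along the history of misses. Let $Q_t=P(X_s\neq g_s\text{ for all }s\leq t)$, with $Q_t=1$ for $t\leq0$. For every state $i$ and every $1\leq t\leq n$,
\begin{equation}\label{Eq Bruijn}
P\big(X_s\neq g_s\text{ for all }s<t,\text{ and }X_t=i\big)\leq\Big(\frac1k+\frac1{k^2}\Big)Q_{t-d}.
\end{equation}
Indeed, for $t\leq d$ this follows from $P(X_t=i)=1/k$. For $t>d$, keep only the constraints with $s\leq t-d$, and use the Markov property at stage $t-d$.

Put $\lambda=1-1/k-4d/k^2$. For large $k$ we have $\lambda\geq1-2/k$ and $\lambda^{-(d-1)}\leq1+3(d-1)/k$, so
\begin{equation}\label{Eq lambda}
\Big(\frac1k+\frac1{k^2}\Big)\lambda^{-(d-1)}\leq1-\lambda.
\end{equation}
We show by induction that $Q_t\geq\lambda Q_{t-1}$ for all $t\leq n$. This is trivial for $t\leq0$. If it holds below $t$, then $Q_{t-d}\leq\lambda^{-(d-1)}Q_{t-1}$. By \eqref{Eq lambda}, the left-hand side of \eqref{Eq Bruijn} is then at most $(1-\lambda)Q_{t-1}$ for every $i$. Taking $i=g_t$ completes the induction, and gives $Q_{n-1}\geq\lambda^{n-1}$.

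After $n-1$ misses, the action $g_n$ pays $1$ in only two states. By the bound just obtained for $t=n$, the probability of $n-1$ misses followed by the payoff $0$ is at least
\[
Q_{n-1}-2(1-\lambda)Q_{n-1}\geq\Big(1-\frac4k\Big)\lambda^{n-1}.
\]
Since $G_n=1-v_n(\pi)$, Theorem \ref{Thm Bruijn} follows. \qed

\begin{thebibliography}{99}

\bibitem{AN}
Athreya, K.B. and Ney, P. (1978), A new approach to the limit theory of recurrent Markov chains. \emph{Trans.\ Amer.\ Math.\ Soc.,} 245, 493--501.

\bibitem{dB}
de Bruijn, N.G. (1946), A combinatorial problem. \emph{Proc.\ Kon.\ Nederl.\ Akad.\ Wetensch.,} 49, 758--764.

\bibitem{GO}
Guibas, L.J. and Odlyzko, A.M. (1981), String overlaps, pattern matching, and nontransitive games. \emph{J.\ Combin.\ Theory Ser.\ A,} 30(2), 183--208.

\bibitem{II}
Imase, M. and Itoh, M. (1981), Design to minimize diameter on building-block network. \emph{IEEE Trans.\ Comput.,} C-30(6), 439--442.

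\bibitem{LS}
Lehrer, E. and Shaiderman, D. (2025), Markovian persuasion with stochastic revelations. \emph{Games Econ.\ Behav.,} 154, 411--439.

\bibitem{LK}
Lov\'asz, L. and Kannan, R. (1999), Faster mixing via average conductance. In: \emph{Proceedings of the 31st Annual ACM Symposium on Theory of Computing}, pp.\ 282--287.

\bibitem{Num}
Nummelin, E. (1978), A splitting technique for Harris recurrent Markov chains. \emph{Z.\ Wahrsch.\ Verw.\ Gebiete,} 43, 309--318.

\bibitem{SS}
Shaiderman, D. and Solan, E. (2026), Value of information in dynamic decision making. arXiv:2608.29273.

\bibitem{SmS}
Smallwood, R.D. and Sondik, E.J. (1973), The optimal control of partially observable Markov processes over a finite horizon. \emph{Oper.\ Res.,} 21(5), 1071--1088.

\bibitem{TK}
Tierney, L. and Kadane, J.B. (1983), Surveillance search for a moving target. \emph{Oper.\ Res.,} 31(4), 720--738.

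\end{thebibliography}
\end{document}
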